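# Centres and blocks of Hecke algebras and Cherednik categories 𝒪 of type G(r,p,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wada classified the blocks of the Hecke algebra and of Cherednik category $\mathcal O$ of type $G(r,p,n)$ over $\mathbb C$. We determine the whole centre, over any commutative ring. It is free of rank the number of conjugacy classes, and it commutes with base change. If $q-1$ is invertible, it is generated by $\gcd(p,n)$ specified elements as a module over a ring of symmetric polynomials in the Jucys–Murphy elements. We deduce the classification of blocks in every characteristic, including those dividing $p$, and the dimension of the centre of each block.

## 1. Introduction

### 1.1. Setting

Let $p\mid r$, $n\ge2$ and $W=G(r,p,n)$. Let $R$ be a commutative ring and $v\in R^\times$. Put $q=v^2$ and $z=v-v^{-1}$. Let $f\in R[y^p]$ be monic of degree $r$ in $y$, with $f(0)\in R^\times$.

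The Ariki–Koike algebra $A_n$ is generated by $X_1,T_1,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
$$f(X_1)=0,\qquad T_i^2=zT_i+1 .$$
It is $\mathbb Z/p$-graded by $\deg X_1=1$ and $\deg T_i=0$. Its degree zero part $H=H_R$ is the Hecke algebra of $W$ [Ar; Ro, Appendix]. As in [Wa], when $n=2$ and $p$ is even, the two classes of non-diagonal reflections have the same parameter. We write $t$ for the automorphism $h\mapsto X_1hX_1^{-1}$ of $H$.

The Jucys–Murphy elements are $X_{i+1}=T_iX_iT_i$. Let $\Lambda$ be the ring of symmetric functions over $R$. Evaluation at $X_1,\dots,X_n$ maps $\Lambda$ to the centre $Z(A_n)$. Let $\Lambda^{(p)}$ be the sum of the homogeneous components of $\Lambda$ of degree divisible by $p$. It maps to $Z(H)$.

All these algebras are specialisations of those over
$$R_0=\mathbb Z[v^{\pm1},f_0^{\pm1},f_1,\dots,f_{r/p-1}],\qquad f=y^r+\sum_i f_iy^{pi}.$$
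Let $K$ be an algebraic closure of $\operatorname{Frac}R_0$, and let $\mu_p\subset K$ be the group of $p$-th roots of unity. We index the components of an $r$-multipartition $\lambda$ by the roots $Q\in K$ of $f$. The box $(i,j,Q)$ has *content* $Qq^{j-i}$. The group $\mu_p$ permutes the components freely. Let $d_\lambda$ be the order of the stabiliser of $\lambda$.

The simple $A_{n,K}$-modules $V^\lambda$ are indexed by the multipartitions of $n$. The algebra $H_K$ is semisimple, with $|\operatorname{Irr}W|$ simple modules. The restriction of $V^\lambda$ to $H_K$ is a sum of $d_\lambda$ non-isomorphic simple modules, the *constituents of $\lambda$*, which $t$ permutes transitively. As $\lambda$ runs over representatives of the $\mu_p$-orbits, every simple $H_K$-module occurs once [Ar].

### 1.2. The best previous results

*Blocks.* Lyle and Mathas [LM] classified the blocks for $p=1$ over any field. Wada [Wa] classified the blocks of $H$ and of category $\mathcal O$ for all $p$, over $\mathbb C$.

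*Centres for $p=1$.* Hu and Shi [HS] proved that the dimensions of the centre and cocentre do not depend on the field or the parameters. Hu, Mathas, Shi and Webster [HMSW] recently proved the centre conjecture: $\Lambda\to Z(A_n)$ is onto over any domain in which $q-1$ is invertible. Their proof uses quiver varieties. The case $r=1$ is due to Francis and Graham [FG], and the degenerate analogue to Brundan [Br].

*Centres for $p>1$.* For real reflection groups, Geck and Rouquier [GR] constructed a basis of the centre compatible with base change. For general $G(r,p,n)$, Hu and Wang [HW] described the centre in the semisimple case. They raised the problem of whether its dimension is stable in the non-semisimple case, and proposed an approach through twisted centres.

### 1.3. New results

Our first theorem solves that problem.

**Theorem A.** *For every $(R,v,f)$, the $R$-modules $Z(H)$ and $H/[H,H]$ are free, of rank the number of conjugacy classes of $W$. For every ring homomorphism $R\to R'$, the map $R'\otimes_RZ(H_R)\to Z(H_{R'})$ is an isomorphism.*

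Theorem 3.3 gives dual bases of the two modules. For each $e\mid\gcd(p,n)$, the basis of $Z(H)$ contains an element $\Omega_e$ deforming the class sum of the permutation $(1,\dots,e)(e+1,\dots,2e)\cdots$. We have $\Omega_1=1$. The next theorem extends the centre conjecture to all $p$. Here $\varphi$ is Euler's function.

**Theorem B.** *If $q-1\in R^\times$, then*
$$Z(H)=\sum_{e\mid\gcd(p,n)}\ \sum_{i=0}^{\varphi(e)-1}\Lambda^{(p)}\cdot X_1^i\,\Omega_e\,X_1^{-i}.$$
*The number $\gcd(p,n)$ of module generators is minimal for $R=K$.*

We do not assume that $p$ is invertible or that $R$ contains roots of unity.

Now let $\Bbbk$ be an algebraically closed field with any parameters $v,f$ as above. Extend the specialisation $R_0\to\Bbbk$ to the integral closure $\widetilde R$ of $R_0$ in $K$, and write it as $x\mapsto x^\circ$. Reducing central characters assigns each simple $H_K$-module to a block of $H_\Bbbk$.

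If $q\neq1$ in $\Bbbk$, the *residue* of a box is the image of its content. If $q=1$, the residue of $(i,j,Q)$ is $(j-i\bmod\operatorname{char}\Bbbk,\ Q^\circ)$ when $Q^\circ$ is a simple root of $f$ over $\Bbbk$, and is $Q^\circ$ otherwise. Write $\lambda\sim\mu$ if $\lambda$ and $\mu$ have the same multiset of residues. Call $\lambda$ *isolated* if it is alone in its class.

**Theorem C.** *Let $\Bbbk$ have any characteristic.*

1. *For each block $B$ of $H_\Bbbk$, $\dim Z(B)$ is the number of simple $H_K$-modules belonging to $B$.*
2. *If $\lambda$ is isolated, each constituent of $\lambda$ is alone in its block, and this block is a matrix algebra.*
3. *If $\lambda$ is not isolated, a constituent of $\lambda$ and a constituent of $\mu$ belong to the same block if and only if $\lambda\sim\varepsilon\mu$ for some $\varepsilon\in\mu_p$.*

**Corollary D.** *Let $\mathcal O$ be category $\mathcal O$ of a rational Cherednik algebra of $W$ with Hecke algebra $H_{\mathbb C}$. The centre of each block of $\mathcal O$ has dimension equal to the number of simple objects in that block. For $q\ne1$, the centre of $\mathcal O$ is given by Theorem B.*

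Wada's classification is the case $\Bbbk=\mathbb C$ of Theorem C(2),(3). Theorems A, B, C(1) and Corollary D are new already over $\mathbb C$, apart from the cases in §1.2. The proofs do not use [HS] or [HMSW], so for $p=1$ they also give an elementary proof of the centre conjecture.

Several ideas come from earlier work. Proving that a matrix independent of $n$ is unimodular is the strategy of [FG]. The elements $L_i$ of §2 are Lambropoulou's [La]. Lemma 4.1 is related to the bubble and curl relations of [BSW]. Lemma 5.1 is a variant of a character computation of Halverson and Ram [HR]. The rim hook step in §6 simplifies an argument of [Wa].

## 2. Preliminaries

Put $A_0=R$ and $A_1=R[X_1]/(f)$. We use two standard facts. They are usually stated for split $f$, and follow in general by a faithfully flat extension.

* [AK] The $X_i$ commute, and the elements $X_1^{a_1}\cdots X_n^{a_n}T_w$ with $0\le a_i<r$ and $w\in\mathfrak S_n$ form a basis of $A_n$. Thus $A_b\subset A_{b+1}$. The element $X_{b+1}$ commutes with $A_b$.
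* [MM] The coefficient of $1$ in this basis is a symmetrising trace $\operatorname{tr}$ on $A_n$.

Since $\operatorname{tr}$ vanishes in nonzero degrees, it is also symmetrising on $H$. Hence
$$Z(H)\xrightarrow{\ \sim\ }\operatorname{Hom}_R(H/[H,H],R),\qquad x\mapsto\operatorname{tr}(x\,\cdot\,).\tag{2.1}$$
The defining relations give, by induction on $j$,
$$X_{b+1}^jT_b-T_bX_b^j=T_bX_{b+1}^j-X_b^jT_b=z\sum_{i=1}^jX_b^{j-i}X_{b+1}^i.\tag{2.2}$$

All series in $y$ are Laurent series in $y^{-1}$. We write $[y^j]$ for the coefficient of $y^j$. We write $[\ ]_{>0}$ and $[\ ]_{\ge0}$ for the parts with positive and with non-negative exponents. Let $x_1,x_2,\dots$ be the variables of $\Lambda$, and put
$$\zeta(u)=\frac{(1-qu)(1-q^{-1}u)}{(1-u)^2}=1-z^2\sum_{j\ge1}ju^j,\qquad \Psi=\prod_i\zeta(x_i/y)\in1+y^{-1}\Lambda[[y^{-1}]].$$

For $P\in\Lambda[y]$, define $P|_b\in A_{b+1}$ by evaluating the coefficients at $X_1,\dots,X_b$ and setting $y=X_{b+1}$. This element commutes with $A_b$. For $P\in R[y]$ put
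$$\widehat P=P(0)+[P\Psi]_{>0}\in\Lambda[y],\qquad Y_{b,k}=\widehat{y^k}\,\big|_b .$$
Then $Y_{b,k}$ is a homogeneous polynomial of degree $k$ in $X_1,\dots,X_{b+1}$, and is monic of degree $k$ in $X_{b+1}$.

Finally, let $I_1=0$, let $I_{b+1}$ be the $A_b$-bimodule spanned by $A_bT_bA_b$ for $b\ge1$, and put
$$L_{b+1}=T_b\cdots T_1X_1T_1^{-1}\cdots T_b^{-1}.$$

**Lemma 2.1.**

1. *$A_{b+1}=I_{b+1}+\sum_{k=0}^{r-1}A_bY_{b,k}$, and $\operatorname{tr}(I_{b+1})=0$.*
2. *Let $b\ge1$, $x\in A_b$, $h\in A_{b-1}$ and $P\in R[y]$. If $x\equiv h\widehat P|_{b-1}$ modulo $I_b$, then $T_b^{\pm1}xT_b^{\mp1}\equiv h\widehat P|_b$ modulo $I_{b+1}$.*
3. *$P(L_{b+1})\equiv\widehat P|_b$ modulo $I_{b+1}$, for all $P\in R[y]$.*

*Proof.* (1) If $w\in\mathfrak S_{b+1}\setminus\mathfrak S_b$, then $T_w\in A_bT_bA_b$. By (2.2), every basis element therefore lies in $I_{b+1}+\sum_{k<r}A_bX_{b+1}^k$. Since $Y_{b,k}$ is monic, it may replace $X_{b+1}^k$. For $h,h'\in A_b$, the definition of $\operatorname{tr}$ gives $\operatorname{tr}(hT_bh')=\operatorname{tr}(h'hT_b)=0$.

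(2) Work modulo $I_{b+1}$. As $T_b^{-1}=T_b-z$, we have $T_b^{\pm1}xT_b^{\mp1}\equiv T_bxT_b$. The element $T_b$ commutes with $A_{b-1}$, so the braid relation gives $T_bI_bT_b\subset I_{b+1}$. Also $T_b^2\equiv1$. For $j\ge1$, two applications of (2.2) give
$$T_bX_b^jT_b=X_{b+1}^j-z\sum_{i=1}^{j-1}X_b^{j-i}X_{b+1}^iT_b\equiv X_{b+1}^j-z^2\sum_{i=1}^{j-1}(j-i)X_b^{j-i}X_{b+1}^i .$$
The right side is $[y^j\zeta(X_b/y)]_{>0}$ at $y=X_{b+1}$. The assertion follows, because $[[G]_{>0}\,\zeta(X_b/y)]_{>0}=[G\,\zeta(X_b/y)]_{>0}$ for every series $G$.

(3) Start from $\widehat P|_0=P(X_1)$ and apply (2) repeatedly. ∎

## 3. The cocentre: proof of Theorem A

Let $R_t=R[t]/(t^p-1)$. For $n\ge0$, define a $\mathbb Z/p$-graded $R_t$-module
$$C_n=(R_t\otimes A_n)\big/\big\langle\, xx'-t^{\deg x}x'x\ :\ x,x'\in A_n\text{ homogeneous}\,\big\rangle .$$

Its degree zero part is $H/[H,H]$, via $t^i\otimes h\mapsto X_1^ihX_1^{-i}$. Indeed, $X_1^p$ is a unit of $H$, and if $\deg x=j=-\deg x'$ then
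$$xx'=(xX_1^{-j})(X_1^jx')\equiv X_1^jx'xX_1^{-j}\pmod{[H,H]}.$$
So the map is well defined. Its inverse is $h\mapsto1\otimes h$.

For homogeneous $h\in A_n$ we have
$$t^{\deg h}h=h=t^nh\quad\text{in }C_n.\tag{3.1}$$
For the first equality take $x=h$ and $x'=1$. For the second take the central unit $x=X_1\cdots X_n$ and $x'=x^{-1}h$.

For $m\ge1$ put $\gamma_{b,m}=T_{b+1}T_{b+2}\cdots T_{b+m-1}$. The element $Y_{b,k}\gamma_{b,m}$ commutes with $A_b$. So for $0\le k<r$ there is a well-defined $R_t$-linear map
$$\iota_{m,k}:C_b\to C_{b+m},\qquad h\mapsto hY_{b,k}\gamma_{b,m}.$$

A *word* is a sequence $\alpha=((m_1,k_1),\dots,(m_l,k_l))$ of *letters*, with $m_i\ge1$ and $0\le k_i<r$. Its *size* is $\sum m_i$. It is *sorted* if its letters increase weakly in lexicographic order. Put
$$l(\alpha)=l,\qquad g(\alpha)=\gcd(p,m_1,k_1,\dots,m_l,k_l),$$
$$c_\alpha=Y_{b_1,k_1}\gamma_{b_1,m_1}\cdots Y_{b_l,k_l}\gamma_{b_l,m_l},\qquad b_i=m_1+\dots+m_{i-1}.$$
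The class of $c_\alpha$ is $\iota_{m_l,k_l}\cdots\iota_{m_1,k_1}(1)$. Applying (3.1) to every initial segment of a word $\alpha$ of size $n$ gives
$$t^{g(\alpha)}c_\alpha=c_\alpha\quad\text{in }C_n.\tag{3.2}$$

For $1\le m\le n$, let $U_m(n)\subset C_n$ be the $R_t$-span of $A_{n-m+1}\gamma_{n-m,m}$. For $m>n$ put $U_m(n)=0$. For $n\ge1$ we have $C_n=U_1(n)\supset U_2(n)\supset\cdots$.

**Lemma 3.1.** *Let $n=b+m$.*

1. *$U_m(n)=U_{m+1}(n)+\sum_k\iota_{m,k}C_b$.*
2. *$\iota_{m,k}U_{m+1}(b)\subset U_{m+1}(n)$.*
3. *If $b\ge m$ and $h\in C_{b-m}$, then $\iota_{m,k}\iota_{m,j}h\equiv\iota_{m,j}\iota_{m,k}h$ modulo $U_{m+1}(n)$.*

*Proof.* For homogeneous $h,h'\in A_b$, the class of $hT_bh'\gamma_{b,m}=hT_b\gamma_{b,m}h'$ is a power of $t$ times that of $h'h\gamma_{b-1,m+1}$. Thus
$$I_{b+1}\gamma_{b,m}\ \text{ maps into }\ U_{m+1}(n).\tag{3.3}$$
Together with Lemma 2.1(1), this proves (1). Together with Lemma 2.1(3), it gives
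$$\iota_{m,k}h\equiv hL_{b+1}^k\gamma_{b,m}\pmod{U_{m+1}(n)}\qquad(h\in A_b).\tag{3.4}$$

For (2) and (3) we may assume $b=a+m$ with $a\ge0$. The braid exchanging two adjacent groups of $m$ strands has the two expressions
$$\begin{aligned}\sigma&=(T_b\cdots T_{a+1})(T_{b+1}\cdots T_{a+2})\cdots(T_{b+m-1}\cdots T_b)\\&=(T_b\cdots T_{b+m-1})(T_{b-1}\cdots T_{b+m-2})\cdots(T_{a+1}\cdots T_b).\end{aligned}$$
Conjugation by $\sigma$ exchanges $\gamma_{a,m}$ and $\gamma_{b,m}$. The $T_i$ with $i\ge a+2$ commute with $A_{a+1}$. So the first expression gives $\sigma^{-1}L_{b+1}\sigma=L_{a+1}$. For $x\in A_{a+1}$, the second gives
$$\sigma^{-1}x\sigma=x^\sharp:=T_b^{-1}\cdots T_{a+1}^{-1}\,x\,T_{a+1}\cdots T_b .$$
Conjugation by $\sigma$ is trivial on $C_n$. Hence (3.4) yields
$$\iota_{m,k}(x\gamma_{a,m})\equiv x^\sharp L_{a+1}^k\gamma_{a,m}\gamma_{b,m}\pmod{U_{m+1}(n)}.\tag{3.5}$$
Note that $L_{a+1}^k\gamma_{a,m}\in A_b$.

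The module $U_{m+1}(b)$ is spanned by elements $x\gamma_{a,m}$ with $x\in I_{a+1}$. For these, Lemma 2.1(2) with $h=0$ gives $x^\sharp\in I_{b+1}$. Now (3.3) and (3.5) prove (2).

For (3), take $x=hY_{a,j}$ with $h\in A_a$. Lemma 2.1(2) gives $x^\sharp\equiv hY_{b,j}$ modulo $I_{b+1}$. By (3.3) and (3.5),
$$\iota_{m,k}\iota_{m,j}h\equiv\iota_{m,j}(hL_{a+1}^k\gamma_{a,m}).$$
By (3.4) and (2), the right side is congruent to $\iota_{m,j}\iota_{m,k}h$. ∎

**Proposition 3.2.** *The $c_\alpha$, for sorted $\alpha$ of size $n$, span $C_n$ over $R_t$.*

*Proof.* We show by induction on $n$ and $m$ that $C_n/U_{m+1}(n)$ is spanned by the $c_\alpha$ with $\alpha$ sorted and all $m_i\le m$. This is trivial if $n=0$ or $m=0$.

For the inductive step it suffices to span $U_m(n)/U_{m+1}(n)$, with $m\le n$. By Lemma 3.1(1),(2) and induction, this module is spanned by the $\iota_{m,k}c_\beta$, where $\beta$ is sorted of size $n-m$ with all $m_i\le m$. By Lemma 3.1(2),(3), the letters with first entry $m$ can then be reordered. Taking $m=n$ finishes the proof. ∎

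Let $\mathcal W$ be the set of sorted words of size $n$ with $p\mid\sum k_i$.

**Theorem 3.3.** *The elements $t^ic_\alpha$, with $\alpha\in\mathcal W$ and $0\le i<g(\alpha)$, form an $R$-basis of $H/[H,H]$. The dual basis of $Z(H)$ has the form $\{t^i\Gamma_\alpha\}$, and*
$$Z(H)=\bigoplus_{\alpha\in\mathcal W}R[t]/(t^{g(\alpha)}-1)\cdot\Gamma_\alpha .$$

*Proof.* The elements span, by Proposition 3.2 and (3.2).

We count them. At $v=1$ and $f=y^r-1$, the $c_\alpha$ with $\alpha\in\mathcal W$ are the usual representatives of the classes of $G(r,1,n)$ contained in $W$. The centraliser of $c_\alpha$ in $G(r,1,n)$ is generated by:

* its cycles, of degrees $k_i$;
* the scalar matrices on the supports of its cycles, with generators of degrees $m_i$;
* permutations exchanging equal cycles, of degree $0$.

Its image in $G(r,1,n)/W=\mathbb Z/p$ thus has index $g(\alpha)$, and the class splits into $g(\alpha)$ classes of $W$.

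So the spanning set has $|\operatorname{Irr}W|=\dim H_K/[H_K,H_K]$ elements. It is therefore a basis over $R_0$. Cocentres commute with base change, so it is a basis over every $R$. The statement on $Z(H)$ follows from (2.1) and the $t$-invariance of $\operatorname{tr}$. ∎

Base change sends the dual basis to the dual basis. This proves **Theorem A**.

For $e\mid\gcd(p,n)$ we define
$$\alpha_e=((e,0),\dots,(e,0))\in\mathcal W,\qquad \Omega_e=\Gamma_{\alpha_e}.$$
Note that $g(\alpha_e)=e$.

## 4. Pairing with symmetric functions

In this section $p$ plays no role. Put $\kappa=-f(0)$.

For $P\in\Lambda[y]$, define $P^+\in\Lambda[y]$ by adjoining $y$ to the variables:
$$(Fy^j)^+=F(y,x_1,x_2,\dots)\,y^j\qquad(F\in\Lambda).$$
This operation preserves the lowest nonzero term in $y$, so it is injective. Define
$$\rho(P)=P(0)+\kappa\,[y^0]\frac{P}{f\Psi}\in\Lambda,\qquad \Theta_f(P)=\Big(\Big[\frac P{f\Psi}\Big]_{\ge0}\Big)^+\in\Lambda[y].$$

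**Lemma 4.1.** *For $h\in A_b$ and $P\in\Lambda[y]$,*
$$\operatorname{tr}(h\,P|_b)=\operatorname{tr}\big(h\,\rho(P)(X_1,\dots,X_b)\big),\tag{4.1}$$
$$\operatorname{tr}(h\,T_b\,P|_b)=\kappa z\operatorname{tr}\big(h\,\Theta_f(P)|_{b-1}\big)\qquad(b\ge1).\tag{4.2}$$

*Proof.* Coefficients in $\Lambda$ can be absorbed into $h$. So it suffices to check each formula on a $\Lambda$-basis of $\Lambda[y]$.

For (4.1), use the basis consisting of $1,y,\dots,y^{r-1}$ and the monic polynomials $\widehat{y^jf}$ with $j\ge0$. For $P=y^i$ with $i<r$, both sides equal $\delta_{i0}\operatorname{tr}(h)$. For $P=\widehat{y^jf}$, the left side vanishes by Lemma 2.1(1),(3), since $f(L_{b+1})=0$. Moreover $P-y^jf\Psi$ has no positive powers of $y$. Hence $\rho(P)=\delta_{j0}f(0)+\kappa\delta_{j0}=0$.

For (4.2), take $P=y^j$. By (2.2), Lemma 2.1(1) and (4.1), the left side is
$$\kappa z\sum_{i=1}^j\operatorname{tr}\Big(hX_b^{j-i}\Big([y^0]\frac{y^i}{f\Psi}\Big)(X_1,\dots,X_b)\Big).$$
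We have $\sum_{i=1}^jy^{j-i}\,[y^0]\big(y^i/(f\Psi)\big)=[y^j/(f\Psi)]_{\ge0}$. Evaluating this polynomial with variables $X_1,\dots,X_b$ and $y=X_b$ gives $\Theta_f(y^j)|_{b-1}$. ∎

Define operators on $\Lambda$ by
$$\mathcal E_{m,k}F=\kappa^{m-1}\rho\big(\widehat{y^k}\cdot\Theta_f^{m-1}(F^+)\big).$$
For a word $\alpha$, let $\langle\alpha,F\rangle\in R$ be the constant term of $\mathcal E_{m_1,k_1}\cdots\mathcal E_{m_l,k_l}F$.

Let $h\in A_b$. Applying (4.2) $m-1$ times and then (4.1) gives
$$\operatorname{tr}\big(hY_{b,k}\gamma_{b,m}F(X_1,\dots,X_{b+m})\big)=z^{m-1}\operatorname{tr}\big(h\,(\mathcal E_{m,k}F)(X_1,\dots,X_b)\big).$$
Hence, for every word $\alpha$ of size $n$,
$$\operatorname{tr}(c_\alpha F)=z^{\,n-l(\alpha)}\langle\alpha,F\rangle.\tag{4.3}$$

**Theorem 4.2.** *For every $(R,v,f)$ and every $n\ge1$, the map*
$$\Lambda\to R^{\{\text{sorted words of size }n\}},\qquad F\mapsto(\langle\alpha,F\rangle)_\alpha,$$
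*is surjective.*

Here $z$ need not be invertible. This matters in §5, where $q$ is replaced by $q^e$.

We first extract leading terms. Grade $\Lambda[y]$ with $\deg y=1$ and $R$ in degree $0$. Then $\Psi$ is homogeneous of degree $0$, and $1/f=y^{-r}+\text{lower terms}$. Put
$$\Theta(P)=([y^{-r}P/\Psi]_{\ge0})^+,\qquad P_m=\Theta^{m-1}(F^+).$$
Up to a power of $\kappa$, the part of $\mathcal E_{m,k}$ of highest degree is the operator
$$E_{m,0}F=P_m(0),\qquad E_{m,k}F=[y^r]\big(\widehat{y^k}\,P_m/\Psi\big)\quad(0<k<r).$$
It lowers degree by the *weight*
$$w(m,0)=(m-1)r,\qquad w(m,k)=mr-k\quad(0<k<r).$$
The weight is a bijection from letters to $\mathbb Z_{\ge0}$, and $E_{1,0}$ is the identity.

Let $\Lambda_D$ be the degree $D$ part of $\Lambda$. For a word $\alpha$, put $w(\alpha)=\sum w(m_i,k_i)$ and
$$E_\alpha=E_{m_1,k_1}\cdots E_{m_l,k_l}:\Lambda_{w(\alpha)}\to R.$$
For $F\in\Lambda_D$ we then have
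$$\langle\alpha,F\rangle=\begin{cases}0&\text{if }D<w(\alpha),\\ \kappa^{a(\alpha)}E_\alpha F&\text{if }D=w(\alpha),\end{cases}\tag{4.4}$$
where the integer $a(\alpha)$ depends only on $\alpha$.

**Lemma 4.3.** *If $0\ne F\in\Lambda_D$, then $E_\beta F\ne0$ for some word $\beta$ of weight $D$, not necessarily sorted.*

*Proof.* By induction on $D$, it suffices to assume $D>0$ and find a letter $(m,k)\ne(1,0)$ with $E_{m,k}F\neq0$.

The polynomial $P_1=F^+$ has positive degree in $y$, while $P_m=0$ for large $m$. Choose the largest $m$ for which $P_m$ has positive degree in $y$. Let $Gy^j$ be its leading term in $y$. This is also the leading term of $P_m/\Psi$.

If $j<r$, then $E_{m,r-j}F=G\ne0$. If $j\ge r$, then $P_{m+1}\ne0$, because $P\mapsto P^+$ is injective. By the choice of $m$, $P_{m+1}$ does not involve $y$. So $E_{m+1,0}F=P_{m+1}\ne0$. ∎

Call a word *reduced* if it does not contain $(1,0)$. Deleting the letters $(1,0)$ does not change $E_\alpha$, and is an injective operation on the sorted words of a given size.

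The reduced sorted words of weight $D$ correspond to the partitions of $D$. Evaluating their functionals $E_\alpha$ on the monomial basis of $\Lambda_D$ therefore gives a square matrix. Its entries are integer polynomials in $z$, depending on $r$ but not otherwise on $f$. Let $\Delta_D(z)\in\mathbb Z[z]$ be its determinant.

**Lemma 4.4.** *$\Delta_D(z)=\pm1$.*

*Proof.* Write $F^+=\sum_jy^j\partial_jF$. The operators $\partial_j$ commute, by the symmetry in two adjoined variables. At $z=0$ we have $\Psi=1$, and each $E_{m,k}$ is a polynomial in the $\partial_j$. Then $E_\beta$ does not depend on the order of the letters. By Lemma 4.3, $\Delta_D(0)$ is nonzero in every field, so $\Delta_D(0)=\pm1$.

Next take $R=\mathbb C[v^{\pm1}]$ and $f=y^r-1$, so that $\kappa=1$. Let $\beta$ be any word of weight $D$, and let $n$ be its size. By Proposition 3.2 with $p=1$,
$$c_\beta\equiv\sum_\alpha a_\alpha c_\alpha\pmod{[A_n,A_n]},$$
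where $a_\alpha\in R$ and $\alpha$ runs over the sorted words of size $n$.

We claim that $a_\alpha=0$ whenever $w(\alpha)<D$. Otherwise, let $D'<D$ be the least weight that occurs, and pair with $\Lambda_{D'}$. By (4.3) and (4.4), we obtain a nontrivial linear relation among the $E_\alpha$ of weight $D'$. This contradicts $\Delta_{D'}\ne0$.

Pairing with $\Lambda_D$ now gives
$$z^{n-l(\beta)}E_\beta=\sum_{w(\alpha)=D}a_\alpha z^{n-l(\alpha)}E_\alpha .$$
Specialise $v$ so that $z$ becomes a given $z_0\in\mathbb C^\times$. Every $E_\beta$ is then a combination of functionals of reduced sorted words. By Lemma 4.3, $\Delta_D(z_0)\ne0$.

Thus $\Delta_D$ has no complex root. It is constant, and equals $\Delta_D(0)=\pm1$. ∎

*Proof of Theorem 4.2.* By (4.4) and Lemma 4.4, adding an element of $\Lambda_D$ to $F$ changes the coordinates of weight $D$ in any prescribed way. It leaves those of larger weight unchanged. Adjust the coordinates in decreasing order of weight. ∎

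## 5. Generators of the centre: proof of Theorem B

By Theorem A it suffices to treat $R=R_0[z^{-1}]$. We work inside $A_{n,K}$.

### 5.1. Twisted characters

We use the seminormal form [AK, HR]. Write a standard tableau as the sequence $\mathsf t=(B_1,\dots,B_n)$ of its boxes, and let $\xi_i$ be the content of $B_i$. The module $V^\lambda$ has a basis $u_{\mathsf t}$ indexed by standard tableaux, with
$$X_iu_{\mathsf t}=\xi_iu_{\mathsf t},\qquad T_iu_{\mathsf t}=\frac z{1-\xi_i/\xi_{i+1}}\,u_{\mathsf t}+\frac{v-v^{-1}\xi_i/\xi_{i+1}}{1-\xi_i/\xi_{i+1}}\,u_{s_i\mathsf t}.$$
Here $s_i$ exchanges $B_i$ and $B_{i+1}$, and $u_{s_i\mathsf t}=0$ if $s_i\mathsf t$ is not standard. Also $\operatorname{tr}=\sum_\lambda s_\lambda^{-1}\chi^\lambda$, where $\chi^\lambda$ is the character of $V^\lambda$ and $s_\lambda\in K^\times$ is its Schur element.

Let $\varepsilon\in\mu_p$ have order $e\mid\gcd(p,n)$, and suppose $\varepsilon\lambda=\lambda$. The operator $S_\varepsilon:u_{\mathsf t}\mapsto u_{\varepsilon\mathsf t}$ satisfies $hS_\varepsilon=\varepsilon^{\deg h}S_\varepsilon h$ for homogeneous $h$. Hence
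$$\chi^\lambda_\varepsilon(h)=\operatorname{Trace}(S_\varepsilon h,V^\lambda)$$
defines a functional on $C_n$, with $t$ specialised to $\varepsilon^{-1}$.

Put $N=n/e$ and $[e]=(v^e-v^{-e})/z$. Bars will denote objects attached to the Ariki–Koike algebra $\bar A_N$ with parameters
$$\bar v=v^e,\qquad \bar z=[e]z,\qquad \bar f(y^e)=f(y).$$
It is semisimple over $K$, with the same description of its simple modules. The map $Q\mapsto Q^e$ identifies the $\varepsilon$-fixed multipartitions $\lambda$ of $n$ with the $(r/e)$-multipartitions $\bar\lambda$ of $N$.

For $F\in\Lambda$, define $\bar F\in\Lambda$ by
$$\bar F(x_1^e,x_2^e,\dots)=F(\varepsilon^jx_i:\ i\ge1,\ 0\le j<e).$$
This ring homomorphism sends the elementary symmetric function of degree $ej$ to plus or minus that of degree $j$, and kills the other elementary functions. So it is defined over $\mathbb Z$ and is surjective.

For a word $\beta=((m_i,k_i))_i$ for $\bar A_N$, put $e\beta=((em_i,ek_i))_i$. The sorted words $\alpha$ of size $n$ with $e\mid g(\alpha)$ are exactly the $e\beta$ with $\beta$ sorted of size $N$.

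**Lemma 5.1.** *$\chi^\lambda_\varepsilon(c_{e\beta}F)=[e]^{l(\beta)}\,\chi^{\bar\lambda}(\bar c_\beta\bar F)$.*

*Proof.* The elements $F$ and $\bar F$ act on $V^\lambda$ and $V^{\bar\lambda}$ by the same scalar, so we may take $F=1$. Write $c_{e\beta}$ as the product of all its factors $Y$ followed by all its factors $\gamma$. The $Y$'s act diagonally. We must sum, over $\mathsf t$, the coefficient of $u_{\varepsilon^{-1}\mathsf t}$ in $c_{e\beta}u_{\mathsf t}$.

Expand a factor $\gamma_{eb,em}$, starting from its rightmost generator. Each generator either swaps two boxes or acts diagonally. The diagonal choices cut the positions $eb+1,\dots,eb+em$ into intervals. On each interval the boxes are rotated:
$$(B_i,\dots,B_j)\mapsto(B_j,B_i,\dots,B_{j-1}).$$
The boxes are distinct and $\langle\varepsilon\rangle$ acts freely on them. So this rotation equals the action of $\varepsilon^{-1}$ exactly when the interval is $(\varepsilon B,\varepsilon^2B,\dots,\varepsilon^eB=B)$ for some box $B$. In that case all swaps involve different components, so all intermediate tableaux are standard.

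The contributing tableaux $\mathsf t$ therefore correspond to standard tableaux $\bar{\mathsf t}$ of shape $\bar\lambda$, together with one of the $e$ lifts $B$ of each box. Let $\eta_1,\dots,\eta_N$ be the contents of the lifts. The contents of $\bar{\mathsf t}$ are then $\bar\xi_i=\eta_i^e$.

The swaps inside one interval contribute
$$\prod_{j=1}^{e-1}\frac{v-v^{-1}\varepsilon^j}{1-\varepsilon^j}=\frac{[e]}e .$$
The cut between intervals $i$ and $i+1$ contributes $z/(1-\eta_i/\eta_{i+1})$. Since $\prod_{j=0}^{e-1}\zeta(\varepsilon^ju)=\bar\zeta(u^e)$, the eigenvalue of $Y_{eb,ek}$ on $u_{\varepsilon^{-1}\mathsf t}$ equals that of $\bar Y_{b,k}$ on $u_{\bar{\mathsf t}}$. In particular it does not depend on the lifts.

Sum over the lifts, using $\sum_{j=0}^{e-1}(1-\varepsilon^ju)^{-1}=e/(1-u^e)$. The factor $\gamma_{eb,em}$ contributes
$$\Big(\frac{[e]}e\Big)^m e^m\prod_{i=b+1}^{b+m-1}\frac z{1-\bar\xi_i/\bar\xi_{i+1}}=[e]\prod_{i=b+1}^{b+m-1}\frac{\bar z}{1-\bar\xi_i/\bar\xi_{i+1}}.$$
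This is $[e]$ times the diagonal coefficient of $\bar\gamma_{b,m}$ at $\bar{\mathsf t}$. Multiply over the letters of $\beta$ and sum over $\bar{\mathsf t}$. ∎

Define
$$\theta_\varepsilon=[e]^{-N}\sum_{\lambda=\varepsilon\lambda}\bar s_{\bar\lambda}^{-1}\chi^\lambda_\varepsilon .$$
Apply Lemma 5.1, and then (4.3) for $\bar A_N$. The powers of $[e]$ cancel, leaving
$$\theta_\varepsilon(c_{e\beta}F)=z^{N-l(\beta)}\,\langle\beta,\bar F\rangle_{\bar A}.\tag{5.1}$$
If $e\nmid g(\alpha)$, then $\theta_\varepsilon(c_\alpha)=0$ by (3.2). Taking $F=1$ in (5.1) and using (4.4), we find that
$$\theta_\varepsilon(c_\alpha)=\delta_{\alpha,\alpha_e}$$
for every sorted $\alpha$ of size $n$. By Proposition 3.2, $\theta_\varepsilon$ vanishes in nonzero degrees.

For $\eta\in\mu_p$, let $\pi_\eta=\frac1p\sum_{i=0}^{p-1}\eta^{-i}t^i$ be the projection of $Z(H_K)$ onto the $\eta$-eigenspace of $t$. For $x=\sum_\alpha a_\alpha(t)\Gamma_\alpha$, Theorem 3.3 gives
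$$\operatorname{tr}(\pi_\eta x\cdot c_\alpha)=\begin{cases}a_\alpha(\eta)/g(\alpha)&\text{if }\eta^{g(\alpha)}=1,\\0&\text{otherwise.}\end{cases}\tag{5.2}$$
These values, for $\alpha\in\mathcal W$, determine $\pi_\eta x$. Under (2.1), $\theta_\varepsilon|_{H_K}$ corresponds to an $\varepsilon$-eigenvector of $t$. Comparing values gives
$$\theta_\varepsilon(h)=\operatorname{tr}(e\,\pi_\varepsilon\Omega_e\cdot h)\qquad(h\in A_{n,K}).\tag{5.3}$$
For $e=1$ this says that $\Omega_1=1$.

### 5.2. Integral generation

For $0\le e\le p$, let
$$M_e=\{x\in Z(H_R):\ \pi_\eta x=0\text{ for all }\eta\in\mu_p\text{ of order}>e\}.$$
These are $\Lambda^{(p)}[t]$-submodules, with $M_0=0$ and $M_p=Z(H_R)$. Every $g(\alpha)$ divides $\gcd(p,n)$, so $M_e=M_{e-1}$ unless $e\mid\gcd(p,n)$. For such $e$ we have $\Omega_e\in M_e$, and it suffices to prove
$$M_e=M_{e-1}+\sum_{0\le i<\varphi(e)}\Lambda^{(p)}t^i\Omega_e .\tag{5.4}$$
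Fix $\varepsilon$ of order $e$. Let $x=\sum a_\alpha(t)\Gamma_\alpha\in M_e$, with $a_\alpha\in R[t]$.

*Step 1. The numbers $b_\alpha=\operatorname{tr}(e\,\pi_\varepsilon x\cdot c_\alpha)$ lie in $R[\varepsilon]$.*

Put $g=g(\alpha)$. By (5.2) we may assume $e\mid g$, and then $b_\alpha=a_\alpha(\varepsilon)/(g/e)$. Let $\Phi_j$ be the $j$-th cyclotomic polynomial. Since $x\in M_e$, the polynomial $a_\alpha$ is divisible in $R[t]$ by $\prod_{j\mid g,\ j>e}\Phi_j$. On the other hand, evaluating $(t^g-1)/(t^e-1)$ at $\varepsilon$ gives
$$g/e=\prod_{j\mid g,\ j\nmid e}\Phi_j(\varepsilon).$$
The factors with $j<e$ are units of $\mathbb Z[\varepsilon]$. Indeed, for such $j$, neither of $j,e$ divides the other. So if $\eta$ has order $j$, the order of $\eta/\varepsilon$ has two distinct prime factors, and $\varepsilon-\eta$ is an algebraic unit. This proves Step 1.

*Step 2. There is $F\in R[\varepsilon]\otimes_R\Lambda^{(p)}$ with $\pi_\varepsilon x=F\,\pi_\varepsilon\Omega_e$.*

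Apply Theorem 4.2 to $\bar A_N$ over $R[\varepsilon]$. The element $z$ is invertible and $F\mapsto\bar F$ is onto. So by (5.1) there is $F\in R[\varepsilon]\otimes_R\Lambda$ with
$$\theta_\varepsilon(c_\alpha F)=b_\alpha\quad\text{for all }\alpha\in\mathcal W\text{ with }e\mid g(\alpha).$$
As $\theta_\varepsilon$ vanishes in nonzero degrees, we may discard the components of $F$ whose degree is not divisible by $p$. By (5.2) and (5.3), the $\varepsilon$-eigenvectors $\pi_\varepsilon x$ and $F\pi_\varepsilon\Omega_e$ then have the same pairing with every $c_\alpha$. Hence they are equal.

*Step 3. Conclusion.*

Write $F=\sum_{i<\varphi(e)}\varepsilon^iF_i$ with $F_i\in\Lambda^{(p)}$, and put
$$x'=x-\sum_iF_i\,t^i\Omega_e\in M_e .$$
Then $\pi_\varepsilon x'=0$. The field $\operatorname{Frac}R$ is purely transcendental over $\mathbb Q$, so $\Phi_e$ is irreducible over it. By (5.2), $\pi_\eta x'=0$ for every $\eta$ of order $e$. Thus $x'\in M_{e-1}$, which proves (5.4).

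For minimality, let $e=\gcd(p,n)$. Let $\lambda$ have a row of length $n/e$ in each component of one $\mu_e$-orbit, and no other boxes. Then $d_\lambda=e$, and $\Lambda^{(p)}$ acts by the same character on all $e$ constituents. So $Z(H_K)$ needs at least $e$ module generators. This proves **Theorem B**. ∎

**Remark 5.2.** Over $R_0[z^{-1},1/p,\mu_p]$, the numbers $b_\alpha$ lie in the ground ring for every central $x$. Step 2 then gives
$$Z(H)=\bigoplus_{\varepsilon^{\gcd(p,n)}=1}\Lambda^{(p)}\cdot e\,\pi_\varepsilon\Omega_e,\qquad e=\text{order of }\varepsilon .$$
By (5.3), the generator $e\,\pi_\varepsilon\Omega_e$ acts on $V^\lambda$ as $s_\lambda[e]^{-n/e}\bar s_{\bar\lambda}^{-1}S_\varepsilon$ if $\varepsilon\lambda=\lambda$, and as zero otherwise. This describes $Z(H)$, with its multiplication, as a subring of $K^{\operatorname{Irr}W}$.

## 6. Blocks: proofs of Theorem C and Corollary D

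**Proof of Theorem C(1).** Let $R$ be any integrally closed domain with parameters $v,f$ and a specialisation to $\Bbbk$, such that $H$ is split semisimple over $\operatorname{Frac}R$. An example is $R=\widetilde R$.

For each simple module $\chi$ over the fraction field, the central character $\omega_\chi$ maps $Z(H_R)$ into $R$. By Theorem A it reduces to a homomorphism
$$\omega_\chi^\circ:Z(H_\Bbbk)\to\Bbbk .$$
The module $\chi$ belongs to the block $B$ with $\omega^\circ_\chi(1_B)=1$.

Let $z_1,z_2,\dots$ be a basis of $Z(H_R)$, and put $x=\sum u_iz_i$ with indeterminate coefficients $u_i$. Multiplication by $x$ on the centre has characteristic polynomial $\prod_\chi(T-\omega_\chi(x))$, as one sees over the fraction field. By Theorem A this identity specialises to every $x\in Z(H_\Bbbk)$. Take $x=1_B$ and compare the multiplicities of the root $1$. ∎

The same argument applies to $A=A_{n,\Bbbk}$, by Theorem A with $p=1$. Let $\omega_\lambda^\circ:Z(A)\to\Bbbk$ be the reduced central character of $V^\lambda$. We use the following two parts of [LM, Theorem 2.11].

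* **(LM1)** The multipartitions $\lambda,\mu$ belong to the same block of $A$, that is $\omega^\circ_\lambda=\omega^\circ_\mu$, if and only if $\lambda\sim\mu$.
* **(LM2)** The relation $\sim$ equals Jantzen equivalence. In particular, if $\lambda$ is not isolated, some $\mu\ne\lambda$ with $\mu\sim\lambda$ is obtained from $\lambda$ by removing one rim hook and adding one rim hook.

**Lemma 6.1.** *The blocks containing the constituents of $\lambda$ form one $t$-orbit $\mathcal B_\lambda$, whose size divides $d_\lambda$. Moreover, $\mathcal B_\lambda=\mathcal B_\mu$ if and only if $\lambda\sim\varepsilon\mu$ for some $\varepsilon\in\mu_p$.*

*Proof.* The first assertion holds because $t$ permutes the $d_\lambda$ constituents transitively.

Since $H_\Bbbk$ and $X_1$ generate $A$, the fixed ring $Z(H_\Bbbk)^t$ is the degree zero part $Z(A)_0$. By Theorem A for $p=1$, it is spanned by reductions of degree zero central elements of $A_{n,R_0}$. Hence $\omega_\chi^\circ=\omega^\circ_\lambda$ on $Z(A)_0$, for each constituent $\chi$ of $\lambda$. The sum of the block idempotents in a $t$-orbit is $t$-fixed. Therefore $\mathcal B_\lambda=\mathcal B_\mu$ if and only if $\omega_\lambda^\circ$ and $\omega_\mu^\circ$ agree on $Z(A)_0$.

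For homogeneous $x\in Z(A)$ we have $\omega^\circ_{\varepsilon\mu}(x)=(\varepsilon^\circ)^{\deg x}\omega^\circ_\mu(x)$. With (LM1), this proves the "if" direction.

Conversely, suppose that $\omega^\circ_\lambda$ and $\omega^\circ_\mu$ agree on $Z(A)_0$. They vanish on the same homogeneous elements $x$, because $x^p\in Z(A)_0$. The degrees of the remaining homogeneous elements form a subgroup $J\subset\mathbb Z/p$. If $x,x'$ are two such elements of equal degree, then $x(x')^{p-1}\in Z(A)_0$. So the ratio $\omega^\circ_\lambda(x)/\omega^\circ_\mu(x)$ depends only on $\deg x$, and defines a character $J\to\Bbbk^\times$.

This character extends to $\mathbb Z/p$, since $\Bbbk^\times$ is divisible. Every $p$-th root of unity in $\Bbbk$ is the image of an element of $\mu_p$. Thus $\omega^\circ_\lambda=\omega^\circ_{\varepsilon\mu}$ for some $\varepsilon\in\mu_p$, and (LM1) gives $\lambda\sim\varepsilon\mu$. ∎

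**Proof of Theorem C(3).** Suppose $\lambda$ is not isolated, and take $\mu$ as in (LM2). The boxes of $\lambda$ that are not in $\mu$ form a nonempty set inside a single component. An element of $\mu_p$ fixing both $\lambda$ and $\mu$ fixes this component, so it is trivial. As $\mu_p$ is cyclic, $\gcd(d_\lambda,d_\mu)=1$.

By Lemma 6.1, $\mathcal B_\lambda=\mathcal B_\mu$ consists of a single block. The same lemma now gives the assertion. ∎

**Proof of Theorem C(2).** Suppose $\lambda$ is isolated. Then so is each $\varepsilon\lambda$. Let $B$ be the sum of the blocks in $\mathcal B_\lambda$. Its identity $1_B$ is central in $A$. By Lemma 6.1, $A1_B$ is the sum of the blocks of the multipartitions $\varepsilon\lambda$.

Each of these blocks is a symmetric algebra with one-dimensional centre, by part (1) for $A$. Its space of traces is therefore one-dimensional. The character of a simple module is a nonzero trace that vanishes on the radical. So the symmetrising trace vanishes on the radical too, and the radical is zero. Hence $A1_B$ is semisimple.

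The radical of $B$ is $t$-stable, so it generates a nilpotent ideal of $A1_B=\bigoplus_{i=0}^{p-1}BX_1^i$. Thus $B$ is semisimple. Its blocks are matrix algebras, and by part (1) each contains exactly one simple $H_K$-module. ∎

**Proof of Corollary D.** We use two results of [GGOR, Theorems 5.13 and 5.16], in the form recalled in [Wa, §§1–2].

First, the KZ functor is fully faithful on projectives. It therefore induces an isomorphism $Z(\mathcal O)\cong Z(H_{\mathbb C})$ and a bijection of blocks.

Second, let $R$ be the completed local ring of the parameter space. Then $H$ is split semisimple over $\operatorname{Frac}R$. Its simple modules are indexed by $E\in\operatorname{Irr}W$, and reduce to the classes $[\mathrm{KZ}(\Delta(E))]$.

Consequently, the number of simple objects in a block of $\mathcal O$ equals the number of simple $H_{\operatorname{Frac}R}$-modules in the corresponding block $B$ of $H_{\mathbb C}$. The proof of Theorem C(1), applied to this ring $R$, shows that this number is $\dim Z(B)$. The last assertion follows from $Z(\mathcal O)\cong Z(H_{\mathbb C})$ and Theorem B. ∎
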